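\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Global existence and blow-up\\ for quadratic bulk--surface reaction--diffusion systems\\ with control of mass}
\author{Claude}
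\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reaction--diffusion systems with quadratic nonlinearities and control of mass are known to have global classical solutions in every dimension. We determine when this remains true if reactions also take place on the boundary, where further species obey dynamic equations. In two dimensions all solutions are global, without any triangular structure, entropy inequality or restriction on the positive diffusion coefficients. In every dimension $n\ge3$ the statement is false. We construct a mass-conserving network of bimolecular boundary reactions, with mass action kinetics and constant rates, for which a smooth nonnegative solution in a smooth bounded domain blows up in finite time.
\end{abstract}

\section{Introduction}

The subject of this paper is the global solvability of a system that couples diffusion in a domain $\Omega\subset\R^n$ with diffusion on its boundary $\Gamma$. The concentrations $u=(u_i)$ of finitely many bulk species and $v=(v_j)$ of finitely many surface species satisfy
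\begin{align}
 \dt u_i-d_i\Delta u_i&=f_i(u) &&\text{in }\Omega\times(0,T),\label{bulk}\\
 d_i\dn u_i&=g_i(u,v) &&\text{on }\Gamma\times(0,T),\label{flux}\\
 \dt v_j-\delta_j\Delta_\Gamma v_j&=h_j(u,v) &&\text{on }\Gamma\times(0,T).\label{surf}
\end{align}
Here $\dn$ is the outward normal derivative and $\Delta_\Gamma$ is the Laplace--Beltrami operator. Such systems describe heterogeneous catalysis and reactions on cell membranes. In these applications the nonlinearities preserve positivity and do not create mass. They are quadratic when the reactions are at most bimolecular.

For \eqref{bulk} alone, with no flux through $\Gamma$, these three properties imply global classical solvability in every dimension. This theorem is due to Fellner, Morgan and Tang \cite{FMT}, after work of Kanel' \cite{Kanel}, Caputo, Goudon and Vasseur \cite{CGV} and Souplet \cite{Souplet}. Pierre and Schmitt \cite{PS1,PS2} showed that superquadratic systems can blow up; see also the survey \cite{Pierre}.

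To our knowledge, the corresponding question for \eqref{bulk}--\eqref{surf} has been open in every dimension $n\ge2$. The closest work is that of Morgan and Tang \cite{MT}, who obtain global classical solutions under an intermediate sum (triangular) condition, or when the diffusion coefficients are close to each other. Other structured classes are treated by Sharma and Morgan \cite{SM} and by Augner and Bothe \cite{AB}. For the related problem with interface conditions, Hopf and Tang \cite{HT} recently constructed renormalized solutions.

We show that the answer is positive for $n=2$ and negative for $n\ge3$. In the counterexample $f=0$, the functions $g_i$ and $h_j$ are bilinear in $(u,v)$ with constant coefficients, and their sum is zero.

Our starting point is a device used by Colli, Gilardi and Marinoschi \cite{CGM} for a phase field system with a dynamic boundary condition. They write the bulk and boundary balances as one identity for a pair of test functions and integrate it in time, so that the coupling is measured by increments of the state. For bulk reaction--diffusion systems, time primitives are a classical tool as well \cite{Kanel,Pierre,FMT}. We use the device in both directions. In the plane, the integrated balance controls the trace of $u$. This allows us to give the surface species a smaller weight than the bulk ones, and thereby to gain the extra power of the radius that quadratic fluxes require. For $n\ge3$, an explicit time primitive produces two surface species that concentrate like $(T-t)^{-1/2}$ merely by exchanging mass. The exchange needs catalysts of size $(T-t)^{-1}$, and bulk species can reach this size with the mass available.

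Several other ideas are borrowed. Choosing a singular solution first and the nonlinearity afterwards is the strategy of \cite{PS1,PS2}. The realization of polynomial vector fields by reactions goes back to \cite{HaTo}. Our singular perturbation argument is in the spirit of \cite{KL}. The passage to a bounded domain combines inner--outer gluing (see, e.g., \cite{DPW}) with the finite codimensional stability of self-similar solutions (see, e.g., \cite{CRS}).

Section~\ref{STATEMENT} contains the assumptions and the two theorems, and the planar case is proved in Section~\ref{PLANE}. The counterexample takes three steps: a network is built in Section~\ref{NETWORK}, a self-similar solution in the half-space in Section~\ref{PROFILE}, and a solution in a bounded domain in Section~\ref{GLUING}. A linear lemma needed in the last step is proved in the Appendix.

\section{Statement of the problem and results}
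\label{STATEMENT}

Throughout, $\Omega\subset\R^n$ is a bounded domain of class $C^\infty$ and $d_i,\delta_j$ are positive constants. For nonnegative vectors we write $|u|=\sum_iu_i$ and $|v|=\sum_jv_j$. The nonlinearities are smooth and satisfy, for some $L>0$ and all $u,v\ge0$,
\begin{gather}
 f_i\ge0\ \text{ and }\ g_i\ge0\ \text{ if }u_i=0,\qquad h_j\ge0\ \text{ if }v_j=0,\label{hpP}\\
 \textstyle\sum_if_i\le L(1+|u|),\qquad \sum_ig_i+\sum_jh_j\le L(1+|u|+|v|),\label{hpM}\\
 |\nabla f_i|\le L(1+|u|),\qquad |\nabla g_i|,\ |\nabla h_j|\le L(1+|u|+|v|).\label{hpQ}
\end{gather}
Condition \eqref{hpQ} holds for all polynomials of degree at most two.

We use the following standard facts (cf.\ \cite[Ch.~IV]{LSU} and \cite{SM,MT}). The Neumann heat kernel of $\Omega$ and the heat kernel of $\Gamma$ obey
\begin{equation}
 |\nabla^lk_t(z,z')|\le c\,t^{-(n'+l)/2}e^{-|z-z'|^2/(ct)},\qquad l=0,1,\quad 0<t\le1,
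 \label{gauss}
\end{equation}
with $n'=n$ and $n'=n-1$, respectively. Continuous initial data determine a unique maximal continuous solution, defined through Duhamel's formula on an interval $[0,T_{\max})$. It is smooth for $t>0$, and it is unbounded if $T_{\max}<\infty$. Under \eqref{hpP} it is nonnegative if the data are.

\begin{theorem}\label{Global}
Let $n=2$ and assume \eqref{hpP}--\eqref{hpQ}. Then $T_{\max}=\infty$ for all nonnegative continuous initial data. If the total mass $\int_\Omega|u|+\int_\Gamma|v|$ stays bounded, then the solution is bounded uniformly in time.
\end{theorem}

The last assumption holds, in particular, if $\sum f_i\le0$ and $\sum g_i+\sum h_j\le0$.

For the second result, let $\cS$ be a finite set of bulk and surface species, and let $Z_0$ be one more surface species, which is inert. We denote the concentration of a species $X$ by $W_X$. A \emph{catalytic network} consists of the boundary reactions
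\begin{equation}
 X+Y\longrightarrow X'+Y,
 \label{reaction}
\end{equation}
where one of $X,Y\in\cS$ is a bulk species, the other is a surface species, and $X'\in\cS\cup\{Z_0\}$. Each reaction has a rate constant $k\ge0$. It subtracts $kW_XW_Y$ from the right-hand side of \eqref{flux} or \eqref{surf} for $X$, and adds the same amount to that for $X'$. We take $f=0$. Then \eqref{hpP}--\eqref{hpQ} hold and $\sum g_i+\sum h_j=0$.

\begin{theorem}\label{Blowup}
For every $n\ge3$ there are a catalytic network and positive diffusion coefficients with the following property. If $\Gamma$ contains a nonempty open piece of a hyperplane, then \eqref{bulk}--\eqref{surf} has a nonnegative solution, smooth on $[0,T)$ for some $T<\infty$, such that
\[
 (T-t)\,\|u(t)\|_{L^\infty(\Omega)}\qquad\text{and}\qquad (T-t)^{1/2}\,\|v(t)\|_{L^\infty(\Gamma)}
\]
remain between two positive constants as $t\nearrow T$.
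\end{theorem}

\begin{remark}
The domain may be convex. All bulk species have the same diffusion coefficient, and the surface coefficients take only two values. The number of species is not explicit. The network is irreversible, so the theorem does not decide the case of networks with detailed balance.
\end{remark}

In the proofs, $c$ denotes positive constants that may change from one occurrence to the next. In Section~\ref{PLANE} they never depend on the centers, radii and times under consideration.

\section{Global existence in the plane}
\label{PLANE}

We prove Theorem~\ref{Global}. Put $B:=1+|u|+|v|$ on $\Gamma$. By \eqref{hpP} and \eqref{hpQ},
\begin{equation}
 |f_i|\le c(1+|u|)^2,\qquad |g_i|+|h_j|\le cB^2,\qquad h_j\ge-LBv_j .
 \label{growth}
\end{equation}
Let $\psi_i\ge0$ be test functions on $\overline\Omega$ with a common trace $\psi$, and let $0\le\vartheta_j\le\psi$ on $\Gamma$. Writing $h_j\vartheta_j=h_j\psi-h_j(\psi-\vartheta_j)$, we obtain
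\begin{align}
 \frac d{dt}\Bigl(\sum_i\int_\Omega u_i\psi_i&+\sum_j\int_\Gamma v_j\vartheta_j\Bigr)
 \le\sum_i\int_\Omega\bigl(u_i(\dt+d_i\Delta)\psi_i+f_i\psi_i\bigr)\nonumber\\
 &+\sum_j\int_\Gamma v_j\bigl((\dt+\delta_j\Delta_\Gamma)\vartheta_j+LB(\psi-\vartheta_j)\bigr)\nonumber\\
 &+\int_\Gamma\Bigl(LB\psi-\sum_id_iu_i\dn\psi_i\Bigr).
 \label{balance}
\end{align}
``Testing by $\psi$'' means taking all $\psi_i$ equal to $\psi$ and all $\vartheta_j$ equal to its trace.

Let $y$ denote the distance from $\Gamma$. Fix a smooth $\omega>0$ on $\overline\Omega$ with $d_i\dn\omega\ge L\omega$ for all $i$; one can take $\omega=e^{-cy}$ near $\Gamma$. Testing by $\omega$ shows that the total mass is bounded on bounded time intervals. It therefore suffices to prove that \emph{a solution whose mass is bounded on $[0,T_{\max})$ is bounded there}.

Fix $t_1\in(0,\min\{1,T_{\max}\})$. The solution is bounded on $[0,t_1]$, so we only need estimates at times $t_0\ge t_1$ and for small radii $r$. We set $\tau:=t_0+r^2-t$. Near a point $z_0\in\Gamma$ we use coordinates $(x,y)$, where $x$ is the signed arclength from $z_0$ to the nearest boundary point. In a neighborhood of uniform size we have $\dn=-\partial_y$, $\Delta_\Gamma=\partial_x^2$ and
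\begin{equation}
 \Delta=G\,\partial_x^2+\partial_y^2+\text{first order terms},\qquad \tfrac12\le G\le2,\quad |G-1|\le cy .
 \label{fermi}
\end{equation}
Let $\zeta(x,y)$ be a product of two one-dimensional cutoff functions, supported in this neighborhood and equal to $1$ near $z_0$.

\step{First a priori estimate}
Let $d_*$ and $d^*$ be the least and the greatest of all diffusion coefficients. Put $\kappa:=32d^*$, $a:=d_*/\kappa$, $\alpha:=2a$ and
\[
 \Theta(\xi,\tau):=\frac{\tau^{1-a}}R,\qquad R:=\kappa\tau+|\xi|^2,\qquad \xi\in\R^k,\ k\in\{1,2\}.
\]
For $D\in[d_*/2,2d^*]$ we have
\begin{equation}
 \partial_\tau\Theta-D\Delta_\xi\Theta
 =\frac\Theta{\tau R}\Bigl(-aR+|\xi|^2+2kD\tau-\frac{8D\tau|\xi|^2}R\Bigr)\ge0 ,
 \label{barrier}
\end{equation}
and $|\nabla^l\Theta|\le cR^{-l/2}\Theta$ for $l=1,2$. We test by $\psi=\zeta\omega\,\Theta((x,y),\tau)$. Then $d_i\dn\psi\ge L\psi$. By \eqref{fermi} and \eqref{barrier}, both $(\dt+d_i\Delta)\psi$ and $(\dt+\delta_j\Delta_\Gamma)\psi$ are at most $c\tau^{-1/2}\psi+c$. At time $t_0$ we have $\psi\ge r^{-\alpha}/c$ on $B_r(z_0)$. The Gronwall lemma on $[t_0-t_1,t_0]$ gives
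\begin{equation}
 \int_{\Omega\cap B_r(z_0)}|u(t_0)|+\int_{\Gamma\cap B_r(z_0)}|v(t_0)|\le c\,r^\alpha\qquad\text{for }z_0\in\Gamma .
 \label{first}
\end{equation}

Now let $z\in\Omega$, $y=y(z)$ and $r\le y/4$. We test by $\Theta(\cdot-z,\tau)$ times a cutoff that equals $1$ on $B_{y/4}(z)$ and is supported in $B_{y/2}(z)$. We work on a time interval of length comparable to $y^2$. The terms containing derivatives of the cutoff are bounded by $cy^{-2-\alpha}$. Hence
\begin{equation}
 \int_{B_r(z)}|u(t_0)|\le c\Bigl(\frac ry\Bigr)^\alpha\Bigl(y^2+\sup_t\int_{B_{y/2}(z)}|u(t)|\Bigr).
 \label{interior}
\end{equation}

\step{Second a priori estimate}
We claim that, for $\gamma\in(0,2)$,
\begin{equation}
 \sup_{t,\,r,\,z_0\in\Gamma}r^{-\gamma}\int_{\Omega\cap B_r(z_0)}|u(t)|<\infty
 \qquad\text{implies}\qquad 1+|u|\le c\,y^{\gamma-2}.
 \label{pointwise}
\end{equation}
Let $T'<T_{\max}$, and let $\Lambda$ be the maximum of $y^{2-\gamma}(1+|u|)$ on $\overline\Omega\times[0,T']$, attained at $(z,t_0)$. We may assume that $\Lambda$ is large, so that $t_0>t_1$. Put $y=y(z)$ and $r=\varepsilon y\Lambda^{-1/2}$, with $\varepsilon\in(0,1)$. On $B_{y/2}(z)\times[0,T']$ we have $|f_i|\le c\Lambda^2y^{2\gamma-4}\le c\Lambda^2y^{\gamma-4}$. The parabolic mean value inequality and \eqref{interior} yield
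\begin{align*}
 \Lambda y^{\gamma-2}&\le1+cr^{-2}\sup_t\int_{B_r(z)}|u(t)|+cr^2\Lambda^2y^{\gamma-4}\\
 &\le1+c\bigl(\varepsilon^{\alpha-2}\Lambda^{1-\alpha/2}+\varepsilon^2\Lambda\bigr)y^{\gamma-2}.
\end{align*}
Choosing $\varepsilon$ small, we bound $\Lambda$ independently of $T'$, which proves the claim. By \eqref{first}, it applies with $\gamma=\alpha$.

\step{Third a priori estimate}
The trace of $u$ is controlled by the balance integrated in time. We test by $e^{-y/r}\chi(x/r)\chi(y/r)$, where $\chi\ge0$ is a cutoff equal to $1$ on $[-2,2]$. The normal derivative of this function is $1/r$ times its trace, and its second derivatives are $O(r^{-2})$. For small $r$, the last term of \eqref{balance} absorbs $L|u|\psi$. We integrate over an interval $J$ of length at most $r^2$ and use \eqref{first}. This gives
\begin{equation}
 \int_J\int_{\Gamma\cap B_r(z_0)}B\le c\,r^{1+\alpha}.
 \label{trace}
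\end{equation}
Consequently, if $\ell\le1$ and $\phi>0$ satisfies $\phi(z)\le c\phi(z')$ whenever $|z-z'|\le\ell$, then
\begin{equation}
 \int_J\int_\Gamma B\phi\le c\,\ell^\alpha\int_\Gamma\phi\qquad\text{if }|J|\le c\ell^2 .
 \label{slow}
\end{equation}

\step{Fourth a priori estimate}
We now raise the exponent in the bulk part of \eqref{first} above $1$. Fix $\beta\in(\frac12-a,\frac12)$ and put $\gamma:=2(a+\beta)\in(1,1+\alpha)$. For small $\varepsilon>0$, the function $\Phi(\xi):=e^{-\xi^2/4}+\varepsilon(1+\xi^2)^{-1}$ satisfies
\[
 \Phi''+\tfrac12\xi\Phi'+\beta\Phi\le0\qquad\text{on }\R .
\]
Indeed, the first summand satisfies this strictly everywhere, and the second does so for large $|\xi|$. Thus $\Phi_i:=\tau^{-\beta}\Phi(y/\sqrt{d_i\tau})$ obeys $\partial_\tau\Phi_i\ge d_i\partial_y^2\Phi_i$. We take
\[
 \psi_i:=\omega\bigl(1+\zeta\,\Theta(x,\tau)\,\Phi_i\bigr).
\]
These functions have a common trace $\psi$. They are comparable with each other, and
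\begin{equation}
 d_i\dn\psi_i\ge L\psi,\quad (\dt+d_i\Delta)\psi_i\le c\tau^{-1/2}\psi_i,\quad |\psi_i-\psi_1|\le c\min\{1,y^2/\tau\}\,\psi_1 .
 \label{psii}
\end{equation}
For the second inequality we used \eqref{barrier} with $k=1$ and $D=d_iG$; the terms with derivatives of $\zeta$ are bounded because $a+\beta<1$. By \eqref{hpM}, \eqref{growth} and the bound $1+|u|\le cy^{\alpha-2}$, the third inequality gives
\begin{equation}
 \sum_if_i\psi_i\le c\,\tau^{\alpha/2-1}(1+|u|)\,\psi_1 .
 \label{bulkerror}
\end{equation}

As surface weights we take the solutions of the backward problems
\begin{equation}
 -\dt\vartheta_j-\delta_j\Delta_\Gamma\vartheta_j=2LB\psi,\qquad\vartheta_j(t_0)=0 .
 \label{adjoint}
\end{equation}
They are nonnegative, and we claim that $\vartheta_j\le c\tau^{\alpha/2}\psi$ for $\tau\le1$. Put $\Pi_\ell(z,z'):=\ell/(\ell^2+|z-z'|^2)$. The trace $\psi$ is comparable to $1+\tau^{(1-\gamma)/2}\,\Pi_{\sqrt\tau}(\cdot,z_0)$. Moreover, $\int_\Gamma\Pi_\ell(z,\cdot)\le c$ and
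\begin{equation}
 \int_\Gamma\Pi_{\sqrt\tau}(z,\cdot)\,\Pi_\ell(\cdot,z_0)\le c\,\Pi_{\sqrt\tau}(z,z_0)\qquad\text{for }\ell\le\sqrt\tau .
 \label{poisson}
\end{equation}
This is clear if $|z-z_0|\le\sqrt\tau$. Otherwise it follows because each point is at distance at least $|z-z_0|/2$ from $z$ or from $z_0$.

Write $\vartheta_j(z,\tau)$ by Duhamel's formula as an integral over $z'\in\Gamma$ and $\tau'\in(r^2,\tau)$. If $\tau'\ge\tau/2$, then $\psi(z',\tau')\le c\psi(z,\tau)(1+|z-z'|^2/\tau)$. On the dyadic piece where $\tau-\tau'\sim\ell^2$, the integrand is therefore at most $c\psi(z,\tau)B\,\Pi_\ell(z,z')$. By \eqref{slow}, this piece contributes at most $c\ell^\alpha\psi(z,\tau)$. If $\tau'\le\tau/2$, the heat kernel is at most $c\,\Pi_{\sqrt\tau}(z,z')$. By \eqref{slow} and \eqref{poisson}, the piece where $\tau'\sim\ell^2$ contributes at most
\[
 c\,\ell^\alpha\bigl(1+\ell^{1-\gamma}\,\Pi_{\sqrt\tau}(z,z_0)\bigr).
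\]
Since $\gamma<1+\alpha$, summing over dyadic $\ell\le\sqrt\tau$ proves the claim.

Hence there is $\tau_1\in(0,t_1)$, independent of $z_0,t_0,r$, such that $\vartheta_j\le\psi$ on $[t_0-\tau_1,t_0]$ whenever $r^2\le\tau_1$. We may thus apply \eqref{balance} on that interval. By \eqref{psii} and \eqref{adjoint}, its boundary terms add up to at most $L\int_\Gamma\psi\le c\tau^{-1/2}$. In view of \eqref{bulkerror}, the quantity $E$ differentiated in \eqref{balance} satisfies $E'\le c\tau^{\alpha/2-1}(1+E)$. Also $E(t_0-\tau_1)\le c$. So $E(t_0)\le c$, whence
\[
 \int_{\Omega\cap B_r(z_0)}|u(t_0)|\le c\,r^\gamma\qquad\text{for }z_0\in\Gamma .
\]

\step{Conclusion of the proof}
The last estimate extends to every center $z\in\overline\Omega$: directly if $y(z)\le2r$, and by \eqref{pointwise} otherwise. Let $M$ be the maximum of all components on $[0,T']$, and assume that it is large. We use Duhamel's formula on an interval of length $r^2$, together with \eqref{gauss}, \eqref{growth} and \eqref{first}. As $\alpha-1>\gamma-2$, we find
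\[
 M\le C\bigl(r^{\gamma-2}+rM^2\bigr)
\]
for all small $r$, with $C$ independent of $T'$. The choice $r=1/(2CM)$ gives $M\le cM^{2-\gamma}$. Since $\gamma>1$, this bounds $M$ independently of $T'$.\qed

\section{The reaction network}
\label{NETWORK}

From now on $m:=n-1\ge2$. On $\mathcal D:=(\R^m\times(-\infty,0])\setminus\{(0,0)\}$ we set
\[
 \rho:=(|x|^2-t)^{1/2},\qquad s:=|x|^2/\rho^2\in[0,1].
\]
Homogeneity always refers to the dilations $(x,t)\mapsto(\lambda x,\lambda^2t)$. For $d\ge0$ and $\kappa\in\{1,2\}$ define
\begin{equation}
 (I^\kappa_dF)(\cdot,t):=\frac1{\Gamma(\kappa/2)}\int_0^\infty\sigma^{\kappa/2-1}e^{d\sigma\Delta}F(\cdot,t-\sigma)\,d\sigma ,
 \label{defI}
\end{equation}
where $\Gamma(\cdot)$ is Euler's function. A surface species with source $F$ and coefficient $\delta$ is given by $I^2_\delta F$. A bulk species in the half-space with flux $F$ and coefficient $d>0$ has trace $d^{-1/2}I^1_dF$. The factor $d^{-1/2}$ will be absorbed into the rate constants, and we first treat the limit case $d=0$.

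For a polynomial $p$, direct computation gives $(\dt-\delta\Delta)(\rho^{-1}p(s))=\rho^{-3}\cL_\delta p$, where
\[
 \cL_\delta p:=\bigl(\tfrac12+\delta(m-3s)\bigr)p+\bigl(s-\delta(1-s)(2m-12s)\bigr)p'-4\delta s(1-s)^2p'' .
\]
Define the linear map $\cM$ by $\cM s^k:=\Gamma(k+\frac32)\,s^k/k!$. Duhamel's formula and the Beta integral yield
\begin{equation}
 I^2_\delta(\rho^{-3}\cL_\delta p)=\rho^{-1}p,\qquad I^1_0(\rho^{-3}\cM p)=\rho^{-2}p .
 \label{explicit}
\end{equation}
Let $\cP_k$ be the space of real polynomials of degree at most $k$. Both $\cL_\delta$ and $\cM$ map $\cP_k$ into $\cP_{k+1}$. For even $k$, let $\cP_k^+$ be the set of polynomials of degree exactly $k$ that are positive on all of $\R$. It is an open convex cone in $\cP_k$.

\step{Two species that concentrate}
If two surface species only exchange mass, then a time primitive $w$ of $\delta_1v_1+\delta_2v_2$ satisfies $\Delta w=v_1+v_2$, and both species can be recovered from $w$. We therefore look for a function with $\dt w>0$ and $\Delta w>0$. For $w:=2|x|^2/\rho-\rho$ we find
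\[
 \dt w=\rho^{-1}(s+\tfrac12),\qquad\Delta w=\rho^{-1}Q,\qquad Q:=(m-2)(3-2s)+6-11s+6s^2 .
\]
Since $m\ge2$, we have $23/24\le Q\le3m$ on $[0,1]$. Put
\[
 \delta_1:=\frac1{8m},\qquad\delta_2:=3,\qquad P_1:=3Q-s-\tfrac32,\qquad P_2:=s+\tfrac12-\delta_1Q .
\]
Then $P_1\ge3/8$ and $P_2\ge1/8$ on $[0,1]$. Moreover, $\rho^{-1}P_1=-(\dt-\delta_2\Delta)w-\rho^{-1}$ and $\rho^{-1}P_2=(\dt-\delta_1\Delta)w$. The two heat operators commute, so
\begin{equation}
 \cL_{\delta_1}P_1+\cL_{\delta_2}P_2=-Q_0,\qquad Q_0:=\tfrac12+\delta_1(m-3s)>0\quad\text{on }[0,1].
 \label{pump}
\end{equation}
The surplus $Q_0$ will feed all other species. We write $\cL:=\cL_{\delta_1}$.

\begin{lemma}\label{Cut}
For every large even $N$ there are $P_3\in\cP_N$, positive on $[0,1]$, a polynomial $p_*\in\cP_N^+$ and a number $C_0$ such that $\cP_{2N}^+$ contains
\begin{equation}
 Q_0-p_*P_3,\qquad P_1^2-p_*P_3,\qquad P_2^2-p_*P_3,\qquad\cL P_3+C_0P_3^2 .
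 \label{four}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu:=\min\{Q_0,P_1^2,P_2^2\}$. Choose $s_-\in(-\frac12,0)$ and $s_+\in(1,\frac32)$ with $\mu>0$ on $[s_-,s_+]$. Take a $C^2$ function $P<\mu$ on $[-3,3]$ that has simple zeros at $s_\pm$, is positive between them and is negative elsewhere. The coefficient of $p''$ in $\cL$ does not vanish at $s_\pm$, so we can choose $P''(s_\pm)$ such that $\cL P(s_\pm)>0$. After a $C^2$ approximation, which moves $s_\pm$ slightly, $P$ is a polynomial.

Put $P_3:=P-(s/2)^N$. The new term is $C^2$-small on $[-\frac32,\frac32]$ and dominates $|P|+|\mu|$ for $|s|\ge3$. Thus, for large even $N$, we have $P_3>0$ on $[0,1]$, $P_3<\mu$ on $\R$, $P_3<0$ for $|s|\ge\frac32$, and $\cL P_3>0$ at the real zeros of $P_3$. It remains to take $p_*:=1+\eta s^N$ with $\eta>0$ small, and $C_0$ large.
\end{proof}

\begin{lemma}\label{Cone}
There is a finite set $A\subset\cP_N^+$ containing $p_*$ such that:

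$i)$ $p_*$ is interior to the convex cone generated by $A$ in $\cP_N$;

$ii)$ the polynomials \eqref{four} and all $p_*p$, $p\in A$, are interior to the convex cone $\cK\subset\cP_{2N}$ generated by the products $pp'$, $p,p'\in A$.
\end{lemma}

\begin{proof}
Surround each polynomial in \eqref{four} by a simplex with vertices in $\cP_{2N}^+$. As $N$ is even, each vertex is a product of two elements of $\cP_N^+$. Let $A_0$ consist of these factors, of $p_*$, and of the vertices of a simplex in $\cP_N^+$ surrounding $p_*$. Let $\cC\subset\cP_N^+$ be the union of small closed Euclidean balls centered at the points of $A_0$, and let $\cK'$ be the convex cone generated by products of two elements of $\cC$.

We claim that $p_*p$ is interior to $\cK'$ for every $p\in\cC$. Otherwise there is a linear functional $\ell\ne0$, nonnegative on $\cK'$, with $\ell(p_*p)=0$. The functional $q\mapsto\ell(qp)$ is nonnegative near $p_*$ and zero at $p_*$, so it vanishes on $\cP_N$. Since $p$ lies in one of the balls, there is an open half-space of directions $q$ for which $p+\eta q\in\cC$ when $\eta>0$ is small. For these,
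\[
 \eta^2\ell(q^2)=\ell\bigl((p+\eta q)^2\bigr)\ge0 .
\]
By symmetry and continuity, $\ell(q^2)\ge0$ for all $q\in\cP_N$. Every element of the open set $\cP_{2N}^+$ is a sum of two squares. So $\ell$ is nonnegative on this set and vanishes at its element $p^2$. Hence $\ell=0$, a contradiction.

The compact set $p_*\cC$ is thus covered by the interiors of finitely many simplices with vertices in $\cK'$. These vertices involve finitely many elements of $\cC$, and adding them to $A_0$ gives $A$.
\end{proof}

\step{The species}
For each $p\in A$ we introduce a bulk species $U_p$ and a surface species $V_p$. Together with three surface species $Z_1,Z_2,Z_3$, they form $\cS$. All surface species have diffusion coefficient $\delta_1$, except for $Z_2$, which has $\delta_2$. To each $X\in\cS$ we assign a profile $p_X$ and a source $q_X$:
\[
\begin{array}{c|ccccc}
 X&U_p&V_p&Z_1&Z_2&Z_3\\ \hline
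 p_X&\varepsilon p&\varepsilon p&P_1&P_2&\varepsilon P_3\\
 q_X&\varepsilon\cM p&\varepsilon\cL p&\cL_{\delta_1}P_1&\cL_{\delta_2}P_2&\varepsilon\cL P_3
\end{array}
\]
By \eqref{pump}, $Q_\varepsilon:=-\sum_Xq_X$ tends to $Q_0$ as $\varepsilon\to0$. We fix $\varepsilon>0$ such that $Q_\varepsilon-p_*P_3$ is interior to $\cK$.

Let $\cB$ be the finite-dimensional space of maps $\cN:\R^{\cS}\to\R^{\cS}$ that are bilinear in the bulk and the surface variables. We call $\cN$ \emph{admissible} if its components are the right-hand sides, for the species in $\cS$, of a catalytic network. We call it \emph{exact} if $\cN((p_X)_X)=(q_X)_X$ as polynomials.

\begin{proposition}\label{Network}
Some exact map $\cN^1$ is interior to the set of admissible maps.
\end{proposition}

\begin{proof}
Let $e_X$ be the unit vectors of $\R^{\cS}$, and put $e_{Z_0}:=0$. Let $\mathcal G\subset(\cP_{2N})^{\cS}$ be the convex cone generated by the vectors $(e_{X'}-e_X)\,p_Xp_Y$ of all reactions \eqref{reaction}. We show that $(q_X)$ is interior to $\mathcal G$.

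If it is not, there are linear functionals $\ell_X$ on $\cP_{2N}$, not all zero, such that $\sum_X\ell_X(q_X)\le0$ and $(\ell_{X'}-\ell_X)(p_Xp_Y)\ge0$ for all reactions; here $\ell_{Z_0}:=0$. With $\mu_X:=\ell_X-\ell_{V_{p_*}}$ we have
\begin{equation}
 \mu_{X'}(p_Xp_Y)\ge\mu_X(p_Xp_Y)\qquad\text{for every reaction \eqref{reaction}}.
 \label{dual}
\end{equation}

Let $X\in\{U_p,V_p\}$. The reactions that turn $X$ into $V_{p_*}$ give $\mu_X(pp')\le0$ for all $p'\in A$. The reaction $V_{p_*}+U_p\to X+U_p$ gives $\mu_X(pp_*)\ge0$. By Lemma~\ref{Cone}~$i)$, $\mu_X$ vanishes on $p\,\cP_N$. Now \eqref{dual} for $V_p+U_{p'}\to X'+U_{p'}$ shows that every $\mu_{X'}$ is nonnegative on $\cK$. In particular, each $\mu_{X'}$ is either zero or positive on the interior of $\cK$. Since $pp_*$ lies in that interior, $\mu_{U_p}=\mu_{V_p}=0$.

Next, the reaction $U_p+Z_i\to X'+Z_i$ gives
\begin{equation}
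 \mu_{X'}(pP_i)\ge0\qquad\text{for all }X',\ p\in A,\ i=1,2,3,
 \label{dualZ}
\end{equation}
while $Z_i+U_p\to V_{p_*}+U_p$ gives $\mu_{Z_i}(pP_i)\le0$. Thus $\mu_{Z_i}$ vanishes on $P_i\cP_N$. For $i=1,2$ it follows that $\mu_{Z_i}(P_i^2-p_*P_3)\le0$, so $\mu_{Z_i}=0$. Finally, $\ell_X=\mu_X-\mu_{Z_0}$, and \eqref{dualZ} yields
\begin{align*}
 0\ge\sum_X\ell_X(q_X)&=\varepsilon\mu_{Z_3}(\cL P_3)+\mu_{Z_0}(Q_\varepsilon)\\
 &\ge\varepsilon\mu_{Z_3}(\cL P_3+C_0P_3^2)+\mu_{Z_0}(Q_\varepsilon-p_*P_3).
\end{align*}
Both arguments are interior to $\cK$, so $\mu_{Z_3}=\mu_{Z_0}=0$. Then all $\ell_X$ vanish, a contradiction.

Therefore $(q_X)$ remains in $\mathcal G$ after we subtract a small multiple of the sum of all generators. This gives an exact map whose rate constants are all strictly positive. The linear map from real rate constants to $\cB$ is onto, because for fixed $X$ the vectors $e_{X'}-e_X$, $X'\in\cS\cup\{Z_0\}$, span $\R^{\cS}$. So it is open, and the assertion follows.
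\end{proof}

\section{The self-similar solution}
\label{PROFILE}

For $F=(F_X)_{X\in\cS}$, let $S_dF$ be obtained by applying $I^1_d$ to the bulk components and $I^2_\delta$, with the appropriate $\delta$, to the surface components. Put $F^0:=(\rho^{-3}q_X)$ and $W^0:=S_0F^0$. By \eqref{explicit}, $W^0_X=\rho^{-b_X}p_X$, where $b_X=2$ for bulk species and $b_X=1$ for surface species. For every exact $\cN$, the vector $F^0$ solves
\begin{equation}
 F=\cN(S_dF)
 \label{profile}
\end{equation}
with $d=0$. We now pass to $d>0$ by adjusting the rate constants.

\begin{proposition}\label{Profile}
If $N$ is large enough, there are $d>0$, an admissible $\cN$ and a solution $F\in C^2(\mathcal D)$ of \eqref{profile}, homogeneous of degree $-3$, such that $(S_dF)_X\ge\rho^{-b_X}/c$ for all $X\in\cS$.
\end{proposition}

The proof occupies the rest of this section.

\step{Estimates for the potentials}
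The expression $e^{d\sigma\Delta}F(x,t-\sigma)$ is the mean of $F(x+\sqrt{2d\sigma}\,\xi,t-\sigma)$ over a standard Gaussian vector $\xi$. We have
\begin{equation}
 \rho(x,t)^2+\sigma\le(2+4d|\xi|^2)\,\rho(x+\sqrt{2d\sigma}\,\xi,t-\sigma)^2 .
 \label{peetre}
\end{equation}
Let $F$ be continuous on $\mathcal D$ and homogeneous of degree $-q$, with $q>\kappa$. By \eqref{peetre} and dominated convergence, $I^\kappa_dF$ is homogeneous of degree $\kappa-q$ and jointly continuous in $(d,x,t)\in[0,\infty)\times\mathcal D$. For the same reason, $I_d^\kappa$ commutes with derivatives.

Let $\cX^k$ be the space of $C^k$ functions on $\mathcal D$ that are radial in $x$ and homogeneous of degree $-3$; we use the same symbol for vectors of such functions. Let $\|\cdot\|_k$ be the maximum modulus on $\{\rho=1\}$ of all space-time derivatives of order at most $k$. The set $\{\rho=1\}$ is a graph over the ball $|x|\le1$, and $s=|x|^2$ on it. So $\cX^k$ is isomorphic to the space of radial $C^k$ functions on that ball. The functions $\rho^{-3}p(s)$, with $p$ a polynomial, are dense in it, and the embedding $\cX^{k}\subset\cX^{k-1}$ is compact.

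For $\cN\in\cB$ put $K_d^{\cN}:=D\cN(W^0)S_d$. We claim that, for $\cN$ in a given bounded set, every large $k$, and $d\ge0$ small enough depending on $k$,
\begin{equation}
 \|K_d^{\cN}F\|_k\le\tfrac12\|F\|_k+c_k\|F\|_{k-1}.
 \label{LY}
\end{equation}
Consider first the terms containing $I^1_d$. A derivative of $F$ of order $k$ is bounded by $\|F\|_k\rho^{-q}$, where $k+3\le q\le2k+3$. Moreover,
\[
 \lim_{d\to0}\ \max_{\rho=1}I^1_d(\rho^{-q})=\frac{\Gamma((q-1)/2)}{\Gamma(q/2)}=O(k^{-1/2}).
\]
By the Leibniz rule, these terms contribute at most $\frac14\|F\|_k+c_k\|F\|_{k-1}$.

For $\delta>0$, the operator $I^2_\delta$ is compact in the norm $\|\cdot\|_k$. Indeed, if $H$ is the space-time heat kernel, then $z\mapsto H(z-\cdot)\rho^{-q}$ is continuous from $\{\rho=1\}$ into $L^1(\mathcal D)$, by Scheff\'e's lemma and the continuity of $I_\delta^2(\rho^{-q})$. So the Arzel\`a--Ascoli theorem applies to each derivative. As $I^2_\delta$ is also bounded in $\|\cdot\|_{k-1}$, we have $\|I_\delta^2F\|_k\le\eta\|F\|_k+c_{k,\eta}\|F\|_{k-1}$ for every $\eta>0$. This proves \eqref{LY}.

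By \eqref{LY}, $I-\theta K_d^{\cN}$ is semi-Fredholm for all $\theta\in[0,1]$. Hence $I-K_d^{\cN}$ is Fredholm of index zero on $\cX^k$. We shall use the analytic Fredholm theorem \cite[Ch.~XI]{GGK}: an analytic family of Fredholm operators on a connected open subset of $\mathbb C$ that is invertible at one point is invertible outside a discrete set.

\step{A triangular exact map}
We construct an exact map $\cN^0$, not necessarily admissible, such that for all large $k$
\begin{equation}
 (I-K_0^{\cN^0})\,\cX^k+\rho^{-3}(\cP_{2N})^{\cS}=\cX^k .
 \label{onto}
\end{equation}
For each $l\ge0$, the polynomials $\cM s^l$ and $\cL s^l$ have degree at most $l+1\le2\max\{2,l-1\}$. So we can fix bilinear forms $B_l(\eta,\xi)$ and $C_l(\eta,\xi)$ in variables $\eta_i,\xi_j$ with $0\le i,j\le\max\{2,l-1\}$, such that
\[
 B_l=\cM s^l\quad\text{and}\quad C_l=\cL s^l\qquad\text{when }\eta_i=s^i,\ \xi_j=s^j .
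\]
This choice does not depend on $N$, $A$ or $\varepsilon$.

Since $A$ spans $\cP_N$, there are numbers $\lambda_{lp}$ with $\sum_{p\in A}\lambda_{lp}\,\varepsilon p=s^l$ for $0\le l\le N$. Define a surjective linear map $\Lambda:W\mapsto(\eta,\xi)$ by $\eta_l=\sum_p\lambda_{lp}W_{U_p}$ and $\xi_l=\sum_p\lambda_{lp}W_{V_p}$. Writing $\varepsilon p=\sum_la_{pl}s^l$, we set
\[
 \cN^0_{U_p}:=\sum_la_{pl}\,B_l\circ\Lambda,\qquad\cN^0_{V_p}:=\sum_la_{pl}\,C_l\circ\Lambda .
\]
For $\cN^0_{Z_i}$ we take any bilinear form in $(\eta,\xi)$ that represents $q_{Z_i}$ in the same way. Then $\cN^0$ is exact and $\Lambda\cN^0=(B_l,C_l)_l\circ\Lambda$.

All $U_p$ share one potential operator, and so do all $V_p$. Hence $K_0^{\cN^0}=K'\Lambda$ for a bounded operator $K'$. In $\Lambda K'$, the six components with $l\le2$ form a closed block $K''$ that is independent of $N$, $A$ and $\varepsilon$. Each component with $l\ge3$ depends only on components of smaller index.

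The proof of \eqref{LY} shows that $I-K''$ is Fredholm of index zero on $\cX^k$ for all $k\ge k_0$, with some $k_0$. By density, its range in $\cX^{k_0}$ has a finite-dimensional complement $E_0$ consisting of polynomials in $s$ times $\rho^{-3}$. For $k\ge k_0$, the space $E_0$ still meets the range only at $0$, and the dimension of the kernel cannot increase. So $E_0$ is a complement in $\cX^k$ too. We now fix $N$ so large that Lemma~\ref{Cut} applies and the polynomials in $E_0$ have degree at most $N$.

Given $G\in\cX^k$, choose $\pi\in\rho^{-3}(\cP_{2N})^{\cS}$ such that the components of $\Lambda(G-\pi)$ with $l\le2$ lie in the range of $I-K''$. By the triangular structure, we can solve $z-\Lambda K'z=\Lambda(G-\pi)$. Then $F:=G-\pi+K'z$ satisfies $\Lambda F=z$, and hence $(I-K_0^{\cN^0})F=G-\pi$. This proves \eqref{onto}.

\step{Choice of the rate constants}
The maps $\cN^\theta:=(1-\theta)\cN^0+\theta\cN^1$ are exact. Fix $k\ge\max\{k_0,2\}$ such that \eqref{LY} holds with $k$ and with $k+1$ for all $\theta\in[0,1]$. By \eqref{onto}, there is a bounded operator $J:\cX^k\to\rho^{-3}(\cP_{2N})^{\cS}$ such that $I-K_0^{\cN^0}-J$ is invertible. By the analytic Fredholm theorem, $I-K_0^{\cN^\theta}-J$ is invertible on $\cX^k$ for all but finitely many $\theta\in[0,1]$. We fix such a $\theta$ so close to $1$ that $\cN^\theta$ is interior to the admissible maps, and we write $K_d:=K_d^{\cN^\theta}$.

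Products of a bulk profile and a surface profile span $\cP_{2N}$. So there is a bounded linear map $\mathcal J:\cX^k\to\cB$ with $JF=\mathcal J[F](W^0)$.

\step{Conclusion of the proof}
For small $d$, the operators $I-K_d-J$ have uniformly bounded inverses on $\cX^{k+1}$. If not, since their index is zero, there are $d_l\to0$ and $F_l$ with $\|F_l\|_{k+1}=1$ and $(I-K_{d_l}-J)F_l\to0$ in $\cX^{k+1}$. A subsequence converges in $\cX^k$ to some $F$. On $\cX^k$, the operators $K_d$ are uniformly bounded and converge strongly to $K_0$. Hence $(I-K_0-J)F=0$, so $F=0$. Then \eqref{LY} with $k+1$ gives $1\le\frac12+o(1)$, which is absurd.

Consider on $\cX^{k+1}$ the polynomial maps
\[
 \Psi_d(F):=\bigl(\cN^\theta+\mathcal J[F-F^0]\bigr)(S_dF).
\]
Their second derivatives are bounded near $F^0$, uniformly for $d\le1$. Since $\|S_dF^0-W^0\|_{k+1}\to0$, we have $\Psi_d(F^0)\to F^0$, and $D\Psi_d(F^0)-K_d-J\to0$ in operator norm. Thus, for small $d$, the map
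\[
 F\mapsto F-(I-K_d-J)^{-1}\bigl(F-\Psi_d(F)\bigr)
\]
is a contraction of a fixed small ball around $F^0$, and its fixed point $F_d$ tends to $F^0$. For small $d>0$, the map $\cN:=\cN^\theta+\mathcal J[F_d-F^0]$ is admissible. Also, $S_dF_d$ is uniformly close to the positive vector $W^0$ on $\{\rho=1\}$. This proves Proposition~\ref{Profile}.\qed

\section{Blow-up in a bounded domain}
\label{GLUING}

We prove Theorem~\ref{Blowup}. Fix $d$, $\cN$ and $F=F^*$ as in Proposition~\ref{Profile}. For a vector $F$ of sources, let $\mathcal EF$ have the surface components $I^2_\delta F_X$ and, for $y\ge0$, the bulk components
\[
 (\mathcal EF)_X(\cdot,y,t):=\int_0^\infty(\pi d\sigma)^{-1/2}e^{-y^2/(4d\sigma)}e^{d\sigma\Delta}F_X(\cdot,t-\sigma)\,d\sigma .
\]
The latter solve the heat equation in the half-space with flux $F_X$, and their traces are $d^{-1/2}I^1_dF_X$. We replace $\cN$ by $\sqrt d\,\cN$, which is still admissible. Then $W^*:=\mathcal EF^*$ solves the network equations for the species in $\cS$ in the half-space, for $t<0$.

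Put $\varrho:=(|x|^2+y^2-t)^{1/2}$. By \eqref{peetre} and the boundedness of $e^{-y^2/(4d\sigma)}(1+y^2/\sigma)^{3/2}$, for $0\le\lambda<1$ we have
\begin{equation}
 |F|\le\rho^{\lambda-3}\qquad\text{implies}\qquad|(\mathcal EF)_X|\le c\,\varrho^{\lambda-b_X}.
 \label{extension}
\end{equation}
Moreover,
\begin{equation}
 \varrho^{-b_X}/c\le W^*_X\le c\,\varrho^{-b_X}.
 \label{twosided}
\end{equation}
Only the lower bound for $y>0$ needs comment. A bulk component of $W^*$ tends uniformly to $0$ as $t\to-\infty$, so it is the Poisson integral of its trace:
\[
 W_X^*(\cdot,y,t)=\int_0^\infty y\,(4\pi d\sigma^3)^{-1/2}e^{-y^2/(4d\sigma)}e^{d\sigma\Delta}W_X^*(\cdot,0,t-\sigma)\,d\sigma .
\]
The trace is at least $\rho^{-2}/c$, and the part $\sigma\le y^2$ of the integral gives the bound.

Let $M:=D\cN(W^*)$, evaluated on $\{y=0\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{Inverse}
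There is $\lambda\in(0,\frac12)$ such that $F\mapsto F-M\mathcal EF$ has a bounded linear right inverse $\mathcal R$ on the space $\cY$ of vectors $F$ with $\rho^{3-\lambda}F\in L^\infty(\R^m\times(-\infty,0))$.
\end{lemma}

\step{The fixed point argument}
The network equations are invariant under parabolic dilations in which $W_X$ has degree $-b_X$, with $b_{Z_0}=1$. So we may assume that $\Omega\cap B_3=\{y>0\}\cap B_3$, where the balls are centered at $0$. Let $0\le\chi\le1$ be a radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Then $\dn\chi=0$ on $\Gamma$. On a short interval $(-T,0)$ we look for a solution
\[
 W=\chi\,(W^*+\phi)+\psi,\qquad\phi=\mathcal EF,\quad F\in\cY,\quad\psi\text{ bounded and continuous}.
\]
We require, first, that
\begin{equation}
 F=\mathcal R\Bigl(\mathbf 1_{B_1\times(-T,0)}\bigl(M\psi+\cN(\phi+\psi)\bigr)\Bigr).
 \label{inner}
\end{equation}
Second, $\psi$ must solve the linear version of \eqref{bulk}--\eqref{surf} with $\psi(-T)=0$ and the following two sources. One is the boundary source
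\begin{equation}
 \mathbf 1_{\Gamma\setminus B_1}\bigl(\cN(W)-\chi\,\cN(W^*)-\chi M\phi\bigr).
 \label{outera}
\end{equation}
The other acts in $\Omega$ for bulk species and on $\Gamma$ for surface species. It is
\begin{equation}
 D_X\bigl(2\operatorname{div}(w_X\nabla\chi)-w_X\Delta\chi\bigr),\qquad w:=W^*+\phi,
 \label{outerb}
\end{equation}
where $D_X$ is the diffusion coefficient of $X$ and the derivatives are tangential for surface species. The source \eqref{outerb} cancels the commutator of the heat operator with $\chi$. Since $\cN(W^*+h)=\cN(W^*)+Mh+\cN(h)$, the two requirements imply that $W$ solves the network equations in the weak sense.

Let $\|F\|_{\cY}\le1$, $\|\psi\|_\infty\le1$ and $T\le1$. Both sources vanish in $B_1$. By \eqref{extension}, the functions \eqref{outera}, $w_X\nabla\chi$ and $w_X\Delta\chi$ are therefore bounded, and they depend on $(F,\psi)$ in a Lipschitz way in $L^\infty$. By \eqref{gauss}, the solution of the linear problem has norm and Lipschitz constant at most $c\sqrt T$.

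On $B_1\times(-T,0)$ we have $\rho\le2$ and $|M|\le c\rho^{-2}$. So the right-hand side of \eqref{inner} has norm at most $c(\|\psi\|_\infty+\|F\|_{\cY}^2)$, and the corresponding estimate holds for differences. Choose first $\eta>0$ small and then $T$ small. The two requirements then define a contraction of the set $\{\|F\|_{\cY}\le\eta,\ \|\psi\|_\infty\le\eta^2\}$ in the norm $\|F\|_{\cY}+\eta^{-1}\|\psi\|_\infty$. We take its fixed point.

\step{Conclusion of the proof}
For small $\eta$, \eqref{extension} and \eqref{twosided} give $|\phi_X|\le\frac12W^*_X$ on the support of $\chi$ for $-T\le t<0$. In particular, $W(-T)=\chi\,(W^*+\phi)(-T)$ is continuous and nonnegative. The function $W$ is continuous for $-T\le t<0$, and it satisfies Duhamel's formula by uniqueness for the linear problem. It is therefore the maximal solution with these data. So it is nonnegative, and it is smooth for $t>-T$. By \eqref{twosided}, $\|W_X(t)\|_\infty$ is comparable to $|t|^{-b_X}$ as $t\nearrow0$.

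Finally, $W_{Z_0}$ is obtained from its own linear equation, with zero initial value. Its source is nonnegative and at most $c|t|^{-3/2}$, so $0\le W_{Z_0}\le c|t|^{-1/2}$. Taking $-T/2$ as the new initial time completes the proof.\qed

\section{Appendix}

We prove Lemma~\ref{Inverse}. Put $KF:=M\mathcal EF$. Each component of $KF$ is a finite sum of terms $\mu\,I^\kappa_DF_X$, where $D>0$ and $\mu$ is continuous and homogeneous of degree $-\kappa$. For $0\le\theta<1$, inequality \eqref{peetre} gives
\[
 I^\kappa_D\bigl(\rho^{-5/2}|t|^{-\theta/2}\bigr)\le c\int_0^\infty\sigma^{(\kappa-\theta)/2-1}(\rho^2+\sigma)^{-5/4}\,d\sigma=c\,\rho^{\kappa-\theta-5/2}.
\]
Hence
\begin{equation}
 |F|\le\rho^{-5/2}|t|^{-\theta/2}\qquad\text{implies}\qquad|KF|\le c\,\rho^{-5/2-\theta}.
 \label{Kbound}
\end{equation}

Let $E$ be the Banach space of vectors $G$ on $\R^m\times[-4,-1)$ with $(1+|x|)^{5/2}G\in L^\infty$. We identify a function $F$ on $\R^m\times(-\infty,0)$ with the sequence
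\[
 F_l(x,t):=2^{-3l}F(2^{-l}x,4^{-l}t),\qquad t\in[-4,-1),\quad l\in\mathbb Z .
\]
The operator $K$ commutes with dilations and involves only earlier times. So $(KF)_l=\sum_{j\ge0}K_jF_{l-j}$ for certain operators $K_j$ on $E$. By \eqref{Kbound} with $\theta=0$, we have $\|K_j\|\le c\,2^{-j/2}$.

Each $K_j$ is compact. Indeed, only $\sigma\le4$ occurs in \eqref{defI}, so the convolution kernel is integrable. It maps bounded sets to equicontinuous sets and preserves the spatial weight, and the factor $\mu$ supplies additional decay as $|x|\to\infty$. Furthermore, $K_0$ is a Volterra operator whose kernel has norm at most $c(t-t')^{-1/2}$. So its spectral radius is zero.

Thus $I-\sum_{j\ge0}K_jz^j$ is an analytic Fredholm family in the disc $|z|<\sqrt2$, and it is invertible at $z=0$. By the analytic Fredholm theorem, it is invertible near the circle $|z|=2^\lambda$ for some $\lambda\in(0,\frac12)$. There the inverse has a Laurent expansion $\sum_{j\in\mathbb Z}R_jz^j$ with real coefficients, and $\sum_j\|R_j\|2^{\lambda j}<\infty$.

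Let $G\in\cY$. Then $\|G_l\|_E\le c\,2^{-\lambda l}\|G\|_{\cY}$. The sequence $F_l:=\sum_jR_jG_{l-j}$ satisfies a bound of the same form and solves $F-KF=G$. In the original variables this bound reads
\[
 |F|\le c\,\|G\|_{\cY}\,\rho^{-5/2}|t|^{-\theta/2},\qquad\theta=\tfrac12-\lambda .
\]
By \eqref{Kbound}, $F=G+KF$ belongs to $\cY$ and $\|F\|_{\cY}\le c\|G\|_{\cY}$. We set $\mathcal RG:=F$.\qed

\end{document}
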